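\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\alp}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Amoebas of Complex Polynomials Supported on Circuits}
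\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize solidness of the amoeba for all complex polynomials supported on a circuit of dimension at least two. The amoeba is solid exactly when the inner coefficient does not exceed, in absolute value, the circuit number times a factor which depends only on the barycentric coordinates and on one phase. We give a variational formula for this factor, enclose it between two hypocycloids, and determine its distance from one up to absolute constants. Previously, the threshold was known for phase zero and for barycentric circuits.

Iliman and de Wolff conjectured that their theorem on amoebas of real circuit polynomials extends to complex coefficients. Our result confirms this for solidness. For single fibers, the extension holds if no barycentric coordinate exceeds $1/2$, and this constant is optimal. We also extend their equivalence between nonnegativity and solidness from $n+2$ to $2n$ terms.
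\end{abstract}

\maketitle

\section{Introduction}

The amoeba $\cA(f)$ of a Laurent polynomial $f$ is the image of its zero set in $(\C^*)^n$ under the map $\bz\mapsto(\log|z_1|,\ldots,\log|z_n|)$, see \cite{GKZ}. Each vertex of the Newton polytope $\New(f)$ gives rise to a component of the complement of $\cA(f)$, and the amoeba is \emph{solid} if there are no other components. Deciding solidness from the coefficients is difficult even for very sparse polynomials. The first nontrivial case is
\begin{equation}\label{eq:f}
 f \ = \ \sum_{j=0}^n b_j\bz^{\alp(j)}+c\,\bz^y,\qquad b_j,c\in\C^*,
\end{equation}
where $\alp(0),\ldots,\alp(n)\in\Z^n$ are the vertices of an $n$-simplex and $y$ is a lattice point in its interior. The support of $f$ is then a \emph{circuit}, that is, a minimal affinely dependent set. \textbf{Throughout the article we assume $n\geq 2$.}

Let $\lam=(\lam_0,\ldots,\lam_n)$ be the barycentric coordinates of $y$. We write $\lam_j=m_j/N$ with positive integers $m_j$ of greatest common divisor one, and we put $\mu=\min_j\lam_j$. The \emph{circuit number} and the \emph{circuit phase} of $f$ are
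\[
 \Theta_f \ = \ \prod_{j=0}^n\left(\frac{|b_j|}{\lam_j}\right)^{\lam_j},
 \qquad
 \psi_f \ = \ \frac1N\left|\Arg\prod_{j=0}^n\left(-\frac{b_j}{c}\right)^{m_j}\right| \ \in \ \left[0,\frac{\pi}{N}\right],
\]
where $\Arg$ takes values in $(-\pi,\pi]$.

The main theorem of Iliman and de Wolff \cite[Theorem 1.1]{IdW} concerns real $f$ with $b_j>0$ and $\alp(j)\in(2\N)^n$. If $f$ is not a sum of monomial squares, it states that
\begin{equation}\label{eq:IdW}
 f\text{ is nonnegative}\quad\Longleftrightarrow\quad |c|\leq\Theta_f\quad\Longleftrightarrow\quad\cA(f)\text{ is solid}.
\end{equation}
All these polynomials have $\psi_f=0$. The first equivalence has since been extended in many directions, see for example \cite{CS,FFT,FdW:SONC}. We are concerned with the second. In \cite[Section 9]{IdW} it is conjectured that the result behind it has a version for complex coefficients, which would complete the description of amoebas supported on circuits.

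For complex coefficients, Theobald and de Wolff \cite{TdW} gave lower and upper bounds for the values of $|c|$ at which a bounded component can appear, see also \cite{dW}. These bounds allow the component to appear and disappear several times as $|c|$ grows. If $y$ is the barycenter, then the solid amoebas correspond to the values of $c$ in a region bounded by a hypocycloid \cite[Section 6]{TdW}, which extends an example of Passare and Rullg{\aa}rd \cite{PR}. Forsg{\aa}rd and de Wolff \cite[Section 6]{FdW} record this as the only case with a known description. The analogous problem for $n=1$ concerns trinomials and is solved in \cite{Bohl,TdW:Tri}.

We treat all circuits and all phases. For $r\in\R_{>0}^{n+1}$ let $|r|=r_0+\cdots+r_n$, and define
\begin{align*}
 \Omega \ &= \ \Big\{r\in\R^{n+1}_{>0} \ : \ 1\leq|r|<1+2\min_j r_j\Big\},\\
 P(r) \ &= \ \Big\{\theta\in(-\pi,\pi]^{n+1} \ : \ \sum_{j=0}^n r_je^{i\theta_j}=1\Big\},\\
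 \Phi_\lam(r) \ &= \ \max\{\ip{\lam}{\theta} \ : \ \theta\in P(r)\}\qquad\text{for } r\in\Omega.
\end{align*}
Thus $P(r)$ is the space of plane polygons with side lengths $r_0,\ldots,r_n,1$. The number $\Phi_\lam(r)$ can be computed from equations in a single variable (Lemma \ref{lem:extremal}). We set $\kappa_\lam(0)=1$ and
\begin{equation}\label{eq:kappa}
 \kappa_\lam(\psi) \ = \ \inf\Big\{\prod_{j=0}^n(\lam_j/r_j)^{\lam_j} \ : \ r\in\Omega,\ \Phi_\lam(r)<\psi\Big\}\qquad\text{for } 0<\psi\leq\frac\pi N.
\end{equation}
Finally, for $0<t<1/2$, let $\rho_t(\psi)$ be the modulus of the point with argument $-\psi$ on the hypocycloid arc $(1-t)e^{-its}+te^{i(1-t)s}$, $0\leq s\leq\pi$. Our main result combines Theorems \ref{thm:solid}, \ref{thm:hypo} and \ref{thm:size}.

\begin{thm}\label{thm:main}
For every complex polynomial $f$ of the form \eqref{eq:f}, the following are equivalent.
\begin{enumerate}
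 \item The amoeba $\cA(f)$ is solid.
 \item $|c|\leq\kappa_\lam(\psi_f)\,\Theta_f$.
\end{enumerate}
The function $\kappa_\lam$ is continuous and strictly decreasing on $[0,\pi/N]$. It satisfies
\[
 \frac{n-1}{n+1} \ \leq \ \rho_{1/(n+1)}(\psi) \ \leq \ \kappa_\lam(\psi) \ \leq \ \rho_\mu(\psi),
\]
and each of these inequalities is attained in every dimension. Moreover, there are constants $C_1,C_2>0$, independent of $n$, $\lam$ and $\psi$, such that
\[
 C_1(\mu\psi^2)^{1/3} \ \leq \ 1-\kappa_\lam(\psi) \ \leq \ C_2(\mu\psi^2)^{1/3}.
\]
\end{thm}

In particular, the bounded component appears exactly once along every ray of inner coefficients. The main step of the proof is to show that $\Phi_\lam$ has no local minimum with $|r|>1$.

The conjecture in \cite{IdW} is not given a precise form there. It refers to \cite[Theorem 4.2]{IdW}, which is a statement about a single point $\bw\in\R^n$ and implies that $\bw$, once in the bounded component, stays there as $|c|$ grows. Write $f_c$ for \eqref{eq:f} as a function of $c$, and $E_y(f_c)$ for the bounded component. We call a circuit \emph{monotone} if $E_y(f_c)\subseteq E_y(f_{\tau c})$ for all complex coefficients and all $\tau\geq1$. This stronger reading of the conjecture turns out to be false in general, see Theorems \ref{thm:mono} and \ref{thm:notmono}.

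\begin{thm}\label{thm:mainfiber}
Every circuit with $\max_j\lam_j\leq1/2$ is monotone. In no dimension $n\geq2$ can $1/2$ be replaced by a larger constant. The support of $1+z_1^6+z_2^6+cz_1z_2$ is not monotone.
\end{thm}

For real polynomials we go beyond circuits. We call a finite set $A\subset\Z^n$ \emph{thin} if it affinely spans $\R^n$ and every affine subspace of dimension $d\geq1$ contains at most $2d$ of its points. Circuits of dimension $n\geq 2$ are thin, and so are spanning sets of up to $2n$ points in general position.

\begin{thm}\label{thm:mainreal}
Let $V\subset(2\N)^n$ be the vertex set of a polytope with an interior lattice point $y$ such that $V\cup\{y\}$ is thin. Let $f=\sum_{\alp\in V}b_\alp\bx^\alp+c\,\bx^y$ with $b_\alp>0$ and $c\in\R^*$, and assume that $f$ is not a sum of monomial squares. Then $f$ is nonnegative if and only if $\cA(f)$ is solid. For every $n\geq 2$ this fails if $2d$ is replaced by $2d+1$ in the definition of a thin set.
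\end{thm}

\textbf{Further contributions.}
$\mathbf{1}$. Rullg{\aa}rd \cite{Ru} asked whether the polynomials with a given support and a complement component of a given order form a connected set. For the order $y$ this was proved for barycentric circuits in \cite[Corollary 6.7]{TdW}. We show that the set is homeomorphic to $(\C^*)^{n+2}$ for all supports as in \eqref{eq:f} (Corollary \ref{cor:connected}).

$\mathbf{2}$. We give a finite criterion for a vector $r$ to be optimal in \eqref{eq:kappa} (Proposition \ref{prop:criterion}). We also cover the sums of monomial squares, which are excluded in \eqref{eq:IdW}, and compute their threshold for an infinite non-barycentric family (Example \ref{ex:family}).

$\mathbf{3}$. With $n+3$ terms, a component can disappear and reappear along a ray (Proposition \ref{prop:n+3}). Hence the existence of a single threshold does not extend to general supports with one more point.

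\medskip

Section \ref{sec:prelim} collects facts about amoebas, hypocycloids and polygons. Section \ref{sec:thin} treats thin supports and proves Theorem \ref{thm:mainreal}. In Section \ref{sec:complex} we characterize solidness, and in Section \ref{sec:bounds} we estimate $\kappa_\lam$. Section \ref{sec:counter} contains the proof of Theorem \ref{thm:mainfiber} and the example with $n+3$ terms. Section \ref{sec:outlook} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Amoebas}
Let $\bw\notin\cA(f)$. Then $\phi\mapsto f(e^{\bw+i\phi})$ has a continuous argument $a(\phi)$ on $\R^n$. The \emph{order} $\ord(\bw)\in\Z^n$ is the vector for which $a(\phi)-\ip{\ord(\bw)}{\phi}$ is $2\pi\Z^n$-periodic. It is locally constant in $\bw$ and in the coefficients of $f$. We write $E_\alp(f)$ for the set of points of order $\alp$. By \cite{FPT,GKZ}, the nonempty sets $E_\alp(f)$ are exactly the components of $\R^n\setminus\cA(f)$, they are open and convex, and every vertex of $\New(f)$ occurs as an order. So $\cA(f)$ is solid if and only if all orders are vertices. If the term with exponent $\alp$ has larger modulus at $e^\bw$ than all other terms together, then $\bw\in E_\alp(f)$.

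\subsection{Circles and Hypocycloids}
For $0<a<1$ we write
\[
 1-ae^{is} \ = \ D_a(s)\,e^{-i\beta_a(s)},\qquad D_a(s)>0,\quad|\beta_a(s)|<\pi/2.
\]
Differentiation gives
\begin{equation}\label{eq:beta}
 D_a'=\sin\beta_a,\qquad \beta_a'=\frac{1-a^2}{2D_a^2}-\frac12,\qquad \beta_a''=-\frac{a(1-a^2)\sin s}{D_a^4}.
\end{equation}
On $[0,\pi]$ the function $D_a$ increases from $1-a$ to $1+a$, and $\beta_a$ is nonnegative and concave.

For $0<t<1/2$ and $0\leq s\leq\pi$, write $(1-t)e^{-its}+te^{i(1-t)s}=\rho e^{-i\psi}$. Then
\begin{equation}\label{eq:hypo}
\begin{gathered}
 \psi=ts-\Arg(1-t+te^{is}),\qquad 1-\rho^2=4t(1-t)\sin^2\frac s2,\\
 \frac{d\psi}{ds}=\frac{1-2t}{2}\left(\frac1{\rho^2}-1\right).
\end{gathered}
\end{equation}
Hence $\rho_t$ is a decreasing homeomorphism from $[0,\pi t]$ onto $[1-2t,1]$. We denote its inverse by $H_t$, and we put $H_{1/2}=0$, in accordance with \eqref{eq:hypo}.

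\begin{lemma}\label{lem:H}
If $0<t\leq t'\leq1/2$ and $1-2t<\rho<1$, then $H_t(\rho)\geq H_{t'}(\rho)$.
\end{lemma}

\begin{proof}
Put $\delta=1-2t$ and $u=s/2$. Then $\psi=\vartheta-\delta u$, where $\cos u+i\delta\sin u=\rho e^{i\vartheta}$. We fix $\rho$ and differentiate with respect to $\delta\in(0,\rho)$. From $(1-\delta^2)\sin^2u=1-\rho^2$ we get $u'=\delta\tan u/(1-\delta^2)$, and from $\cos u=\rho\cos\vartheta$ we get $\vartheta'=u'/\delta$. So $\psi'=\tan u-u>0$.
\end{proof}

\subsection{Polygon Spaces}
The definition of $\Phi=\Phi_\lam$ makes sense for every positive real vector $\lam$ with sum one, and statements about $\Phi$ alone are meant in this generality. For $\theta\in P(r)$ we write $u_j=r_je^{i\theta_j}$. Since $n\geq 2$, every $r\in\Omega$ has $r_j<1$ for all $j$. Part (1) of the next lemma is a standard fact about polygon spaces, see \cite{FS,KM}.

\begin{lemma}\label{lem:polygon}
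Let $r\in\Omega$.
\begin{enumerate}
 \item $P(r)=-P(r)$ is a compact connected subset of $(-\pi,\pi)^{n+1}$. It equals $\{0\}$ if $|r|=1$. Otherwise it is a regular level set, diffeomorphic to $S^{n-1}$.
 \item Every $\theta\in P(r)$ satisfies $|\theta_j-\theta_k|<\pi$ for all $j,k$. For a nonempty index set $J$ put $\omega_J=\Arg\sum_{j\in J}u_j$. The \emph{reflection of $J$}, which replaces $\theta_j$ by $2\omega_J-\theta_j$ for $j\in J$, maps $P(r)$ to itself.
 \item The range of $\theta_k$ on $P(r)$ is $[-\sigma_k,\sigma_k]$, where $\sigma_k\in[0,\pi)$ is defined by $D_{r_k}(\sigma_k)=|r|-r_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\theta_j=\pi$, then $\RE\sum_k u_k\leq|r|-2r_j<1$. So $P(r)$ is a compact symmetric subset of the open cube. The case $|r|=1$ is clear. Let $|r|>1$ and consider $F=|\sum_ju_j|^2$ on $(S^1)^{n+1}$ modulo simultaneous rotation. At a critical point with $F>0$ all $u_j$ lie on one line through the origin. Then either they all point in the same direction, or $\sqrt F\leq|r|-2\min_jr_j<1$. So the only critical point with $F\geq1$ is the maximum, which is nondegenerate. By Morse theory, $P(r)\cong F^{-1}(1)$ is a sphere of dimension $n-1\geq 1$. On $P(r)$ the $u_j$ span $\C$ over $\R$, so the defining equation is regular.

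(2) By (1), a continuous odd function $P(r)\to\R$ which omits the value $\pi$ has its values in $(-\pi,\pi)$. This applies to $\theta_j-\theta_k$, since opposite directions of $u_j$ and $u_k$ would give $|\sum_l u_l|\leq|r|-2\min(r_j,r_k)<1$. Hence the $u_j$ lie in an open half-plane. So $\omega_J$ is defined, lies between the smallest and the largest $\theta_j$ with $j\in J$, and is continuous and odd. The reflection preserves $\sum_ju_j$. By (1), the odd function $2\omega_J-\theta_j$ therefore omits $\pi$, and it has its values in $(-\pi,\pi)$.

(3) We have $|1-u_k|\leq|r|-r_k$, with equality for the polygons in which all other sides have a common direction. The claim follows since $P(r)$ is connected.
\end{proof}

Averaging $\ip\lam\theta$ over a polygon and its reflection gives
\begin{equation}\label{eq:reflect}
 \Phi(r) \ \geq \ \Big|\,\omega_J\sum_{j\in J}\lam_j+\sum_{k\notin J}\lam_k\theta_k\Big|\qquad\text{for all }\theta\in P(r).
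\end{equation}
If $J$ consists of all indices except $k$, this reads
\begin{equation}\label{eq:G}
 \Phi(r) \ \geq \ |\lam_ks-(1-\lam_k)\beta_{r_k}(s)|\qquad\text{for }0\leq s\leq\sigma_k.
\end{equation}

\section{Nonnegativity and Amoebas of Polynomials with Thin Support}\label{sec:thin}

In this section we show that, for a thin support, the largest term of $f$ determines both the order and the sign of $f$ outside the amoeba. For supports in general position the statement about orders goes back to Rullg{\aa}rd \cite{Ru}, see also \cite[Lemma 2.1]{TdW}. A rule similar to the statement about signs is proved for Harnack polynomials in \cite{Nisse}.

\begin{prop}\label{prop:dominant}
Let $f=\sum_{\alp\in A}b_\alp\bz^\alp$ have thin support $A$. Let $\bw\notin\cA(f)$, and let $p\in A$ maximize $|b_\alp|e^{\ip\bw\alp}$. Then $\ord(\bw)=p$. If $f$ is real, then $f(e^\bw)$ has the sign of $b_p$.
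\end{prop}

\begin{proof}
After scaling the variables and dividing by the largest term, we have $\bw=0$ and $f=1+\sum_{j=1}^kb_j\bz^{\alp_j}$ with $1\geq|b_1|\geq\cdots\geq|b_k|$. For $1\leq d\leq n$, let $j_d$ be the first index such that $\alp_1,\ldots,\alp_{j_d}$ span a linear space of dimension $d$. Let $l_1<\cdots<l_{k-n}$ be the remaining indices. Since $A$ is thin, $k-n\leq n-1$.

We claim that $l_d>j_{d+1}$. Otherwise $\alp_1,\ldots,\alp_{l_d}$ span a space of dimension $e$ with $1\leq e\leq d$. Including the origin, it contains $l_d+1=e+d+1>2e$ points of $A$, which is impossible. Therefore
\begin{equation}\label{eq:greedy}
 \sum_{d=1}^{k-n}|b_{l_d}| \ \leq \ \sum_{d=2}^n|b_{j_d}|.
\end{equation}
Let $\Gamma$ be the set of $\phi\in\R^n$ for which at least $n-1$ of the $n$ numbers $b_{j_d}e^{i\ip{\alp_{j_d}}{\phi}}$ are real and positive. In the coordinates $\ip{\alp_{j_d}}{\phi}$, it is the union of the edges of a tiling of $\R^n$ by cubes. In particular, $\Gamma$ is connected. On $\Gamma$ we have $\RE f(e^{i\phi})\geq0$. Indeed, by \eqref{eq:greedy} the $n-1$ positive terms outweigh the terms with indices $l_d$, and the constant $1$ outweighs the remaining term.

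So we can choose the continuous argument $a$ of $f(e^{i\phi})$ with $|a|\leq\pi/2$ on $\Gamma$. Then $\ip{\ord(0)}{\phi}$ is bounded on $\Gamma$, and $\ord(0)=0$. If $f$ is real, then $\Gamma=-\Gamma$, and $a(\phi)+a(-\phi)$ is a constant in $2\pi\Z$. Its absolute value is at most $\pi$ on $\Gamma$. Hence it vanishes, and $a(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mainreal}]
A substitution $x_j\mapsto-x_j$ affects neither nonnegativity nor the amoeba. Since $f$ is not a sum of monomial squares, we may therefore assume $c<0$. Then $f(\bx)\geq f(|x_1|,\ldots,|x_n|)$. If $f$ takes a negative value, then $f(e^\bw)<0$ for some $\bw$. At this point the inner term exceeds the sum of all others, so $\bw\in E_y(f)$ and $\cA(f)$ is not solid. Conversely, let $\bw\notin\cA(f)$ have an order which is not a vertex. By Proposition \ref{prop:dominant}, the inner term is the largest at $e^\bw$, and $f(e^\bw)<0$.

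For the last statement, let $y=(2,\ldots,2)$, $\eps>0$ and
\[
 f \ = \ \bx^y\Big(x_1^{-2}+x_1^4-1+\eps\sum_{j=2}^n(x_j^2+x_j^{-2})\Big).
\]
This polynomial is nonnegative. Its support consists of $y$ and two vertices on each of the $n$ axis-parallel lines through $y$. So an affine subspace of dimension $d$ contains at most $2d+1$ support points. The cubic $X^3-X+1$ has one real root, which is less than $-1$, and hence two conjugate roots inside the unit circle. For small $\eps$ it follows that $0\notin\cA(f)$ and $\ord(0)=y+(2,0,\ldots,0)$. This is an interior point of $\New(f)$.
\end{proof}

If all points of an $n$-dimensional circuit are vertices of its convex hull, then Proposition \ref{prop:dominant} shows that the amoeba is always solid. So \eqref{eq:f} is the only type of circuit polynomial left to consider.

\section{Solidness for Complex Polynomials Supported on a Circuit}\label{sec:complex}

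The goal of this section is the following theorem.

\begin{thm}\label{thm:solid}
The function $\kappa_\lam$ is continuous and strictly decreasing on $[0,\pi/N]$. For $f$ as in \eqref{eq:f}, the amoeba $\cA(f)$ is solid if and only if $|c|\leq\kappa_\lam(\psi_f)\Theta_f$.
\end{thm}

We first describe $E_y(f)$ in terms of $\Phi$. Then we study the polygons at which $\Phi$ is attained and find a direction in which $\Phi$ decreases.

\subsection{The Bounded Component}
For $\bw\in\R^n$ and $r\in\R_{>0}^{n+1}$ put
\[
 r_j(\bw) \ = \ \left|\frac{b_j}{c}\right|e^{\ip{\bw}{\alp(j)-y}},\qquad \ell(r) \ = \ \sum_{j=0}^n\lam_j\log\frac{r_j}{\lam_j}.
\]
The map $\bw\mapsto(\ip{\bw}{\alp(j)-y})_j$ is an isomorphism from $\R^n$ onto $\lam^\perp$. So $\bw\mapsto r(\bw)$ is a bijection onto the level set $\ell(r)=\log(\Theta_f/|c|)$, and it is affine in the coordinates $\log r_j$. By the inequality of arithmetic and geometric means,
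\begin{equation}\label{eq:amgm}
 e^{\ell(r)} \ \leq \ |r|.
\end{equation}
The next statement is an analogue of Bohl's theorem on trinomials \cite{Bohl}, with polygons in place of a triangle.

\begin{prop}\label{prop:member}
The amoeba $\cA(f)$ is solid if and only if $E_y(f)=\emptyset$. A point $\bw$ lies in $E_y(f)$ if and only if $r=r(\bw)$ satisfies either $|r|<1$, or $r\in\Omega$ and $\Phi(r)<\psi_f$.
\end{prop}

\begin{proof}
Proposition \ref{prop:dominant} gives the first claim. It also shows that $\bw\in E_y(f)$ if and only if $\bw\notin\cA(f)$ and all $r_j<1$. The conditions in the second claim also imply that all $r_j<1$, so we assume this from now on.

We have $f=c\bz^y(1-\sum_ju_j)$ with $u_j=-(b_j/c)\bz^{\alp(j)-y}$. As $\bz$ runs through the points $e^{\bw+i\phi}$, the vector of arguments of the $u_j$ runs through a translate of $\lam^\perp$. Since $m=(m_0,\ldots,m_n)$ is primitive, $\lam^\perp+2\pi\Z^{n+1}$ is the set of $\theta$ with $\ip m\theta\in2\pi\Z$. Using the symmetry $\theta\mapsto-\theta$, we obtain
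\[
 \bw\in\cA(f)\quad\Longleftrightarrow\quad\ip m\theta\equiv N\psi_f \pmod{2\pi}\ \text{ for some }\theta\in P(r).
\]
If $|r|<1$, then $P(r)$ is empty. If $r\in\Omega$, then $\ip m\theta$ has range $[-N\Phi(r),N\Phi(r)]$ by Lemma \ref{lem:polygon}. Since $0\leq N\psi_f\leq\pi$, we have $\bw\notin\cA(f)$ exactly if $\Phi(r)<\psi_f$.

It remains to show that $\bw\in\cA(f)$ if $|r|\geq1+2\min_jr_j$. We may assume that $r_0$ is minimal. The modulus of $\sum_{j\geq1}r_je^{i\eta_j}$ has maximum $|r|-r_0\geq1+r_0$. Its minimum is zero or the excess of the longest of these $n$ sides over the sum of the others. As $n\geq2$, the minimum is less than $1-r_0$. Hence there is a path $\eta(t)\in\R^n$, $0\leq t\leq1$, along which the modulus goes from $1-r_0$ to $1+r_0$ and stays between these values. After a continuous rotation, the sum equals $D_{r_0}(s(t))$, where $s(t)\in[0,\pi]$ is continuous, $s(0)=0$ and $s(1)=\pi$. The two paths
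\[
 \theta_0^\pm(t)=\pm s(t),\qquad\theta_j^\pm(t)=\eta_j(t)\mp\beta_{r_0}(s(t))\quad(j\geq1)
\]
lie in $P(r)$ modulo $2\pi$. They agree at $t=0$ and differ by $(2\pi,0,\ldots,0)$ at $t=1$. So $\ip m\theta$ takes every value modulo $2\pi$.
\end{proof}

For $|r|\geq1$ we define $\wh\Phi(r)=\min\{\Phi(r),\pi\mu\}$ if $r\in\Omega$, and $\wh\Phi(r)=\pi\mu$ otherwise. Since $\psi_f\leq\pi/N\leq\pi\mu$, the second alternative in Proposition \ref{prop:member} says that $\wh\Phi(r)<\psi_f$.

\begin{lemma}\label{lem:cont}
$\Phi_\lam(r)$ is continuous in $(\lam,r)$ for $r\in\Omega$, and $\wh\Phi$ is continuous on $\{|r|\geq1\}$.
\end{lemma}

\begin{proof}
For $r\in\Omega$ with $|r|>1$, the sets $P(r)$ are compact regular level sets, so they form a locally trivial smooth family. As $|r|\to1$ they shrink to the origin, because $\sum_jr_j(1-\cos\theta_j)=|r|-1$. This proves the first claim. If $r\in\Omega$ tends to a positive vector with $|r|=1+2r_k$, then $\sigma_k\to\pi$ and $\beta_{r_k}(\sigma_k)\to0$. By \eqref{eq:G}, $\liminf\Phi(r)\geq\pi\lam_k\geq\pi\mu$. This proves the second claim.
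\end{proof}

\subsection{Extremal Polygons}
In this subsection we fix $r\in\Omega$ with $|r|>1$. We call $\theta\in P(r)$ \emph{extremal} if $\ip\lam\theta=\Phi(r)$. At each critical point of $\ip\lam\theta$ on $P(r)$ there is a unique Lagrange multiplier $\nu\in\C$ for which $\ip\lam\theta-\IM(\nu\sum_ju_j)$ is stationary. This means $\RE(\nu u_j)=\lam_j$. We define $\chi=\chi(\theta)\in\R^{n+1}$ by
\begin{equation}\label{eq:chi}
 \nu u_j \ = \ \lam_j-i\chi_j\qquad(0\leq j\leq n).
\end{equation}
The vector $\chi$ is not a multiple of $\lam$. Otherwise all $u_j$ would have the same direction, and $|r|=1$.

\begin{lemma}\label{lem:extremal}
\begin{enumerate}
 \item At a critical point we have $\nu=1-i\sum_j\chi_j$, and $S=|\nu|^2$ satisfies
 \begin{equation}\label{eq:S}
  \chi_j=\pm\sqrt{Sr_j^2-\lam_j^2},\qquad\sum_{j=0}^n\chi_j=\pm\sqrt{S-1}.
 \end{equation}
 There are only finitely many critical points, and $\Phi(r)>0$.
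 \item If $\theta$ is extremal, then $\sum_j\chi_j\eta_j^2\geq0$ for all real $\eta$ with $\sum_ju_j\eta_j=0$.
 \item For $v\in\R^{n+1}$, the right derivative of $t\mapsto\Phi\big((r_je^{tv_j})_j\big)$ at $0$ is the maximum of $\ip{\chi(\theta)}{v}$ over all extremal $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formulas follow by summing \eqref{eq:chi} and by taking absolute values. Suppose that infinitely many values of $S$ occur. Then, for some choice of signs, the algebraic equation in $S$ given by \eqref{eq:S} holds identically for large $S$. The functions $\sqrt{S-a}$ for distinct $a$ are linearly independent. Comparing the coefficients of $\sqrt{S-1}$ gives $\sum_{j:\,r_j=\lam_j}\pm\lam_j=\pm1$. This forces $r=\lam$, which contradicts $|r|>1$. So there are finitely many critical points. In particular, the odd function $\ip\lam\theta$ is not constant, and $\Phi(r)>0$.

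(2) The Hessian of the Lagrange function is diagonal with entries $-\chi_j$. At a maximum it is negative semidefinite on the tangent space.

(3) Let $\theta(t)$ be a smooth path of polygons with side lengths $r_je^{tv_j}$ which starts at a critical point. At $t=0$ we have $\sum_ju_j(v_j+i\dot\theta_j)=0$. Multiplying by $\nu$ and taking imaginary parts gives $\ip{\lam}{\dot\theta}=\ip\chi v$. Now trivialize the family of polygon spaces and apply Danskin's theorem \cite{Danskin}: if $F(t,\theta)$ is smooth and $\theta$ ranges over a compact manifold, then the right derivative of $\max_\theta F$ is the maximum of $\partial_tF$ over the maximizers.
\end{proof}

In general there are several extremal polygons, and we need a direction which works for all of them at once. It is built from pairs of sides.

\begin{lemma}\label{lem:pair}
For every pair $j\neq k$ there are real numbers $a_j,a_k$ with $a_j+a_k>0$ such that every extremal polygon satisfies
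\[
 a_j\frac{\chi_j}{\lam_j}+a_k\frac{\chi_k}{\lam_k} \ \geq \ 0,
\]
with equality only if $\chi_j+\chi_k=0$.
\end{lemma}

We postpone the proof of this lemma until after the proof of Theorem \ref{thm:solid}.

\begin{cor}\label{cor:descent}
There is $v\in\R^{n+1}$ with $\ip\lam v<0$ and $\ip{\chi(\theta)}{v}<0$ for all extremal $\theta$.
\end{cor}

\begin{proof}
For each pair take the vector with entries $-a_j/\lam_j$ and $-a_k/\lam_k$ in positions $j,k$ and zeros elsewhere. Let $v$ be the sum of these vectors. Then $\ip\lam v<0$ and $\ip\chi v\leq0$. Equality would give $\chi_j+\chi_k=0$ for all pairs. As there are at least three indices, this means $\chi=0$, which is impossible.
\end{proof}

\subsection{The Threshold}

\begin{proof}[Proof of Theorem \ref{thm:solid}]
For $t\geq0$ let
\[
 M(t) \ = \ \min\{\wh\Phi(r) \ : \ \ell(r)=t\}.
\]
By \eqref{eq:amgm} and Lemma \ref{lem:cont}, $\wh\Phi$ is a continuous function of $\log r$ on the half-space $\ell\geq0$. It equals $\pi\mu$ outside the compact subset where all $r_j\leq1$. So the minimum exists, $M$ is continuous, and $M(t)=\pi\mu$ for large $t$. Taking $r=\lam$ shows that $M(0)=0$.

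Let $0\leq t_1<t_2$ and $M(t_2)<\pi\mu$. We claim that $M(t_1)<M(t_2)$. Otherwise $M$ attains its minimum over $[t_1,t_2]$ at some $t>t_1$, and $M(t)<\pi\mu$. Choose $r$ with $\ell(r)=t$ and $\wh\Phi(r)=M(t)$. Then $r\in\Omega$ and $|r|>1$. Move $\log r$ slightly in the direction $v$ of Corollary \ref{cor:descent}. By Lemma \ref{lem:extremal}(3), both $\ell$ and $\Phi$ strictly decrease. This contradicts the choice of $t$.

Hence there is $T>0$ such that $M$ is an increasing homeomorphism from $[0,T]$ onto $[0,\pi\mu]$, and $M=\pi\mu$ on $[T,\infty)$. Let $M^{-1}$ be the inverse of this homeomorphism. By \eqref{eq:kappa},
\begin{equation}\label{eq:kappaM}
 \kappa_\lam(\psi) \ = \ \exp(-M^{-1}(\psi)).
\end{equation}
So $\kappa_\lam$ is continuous and strictly decreasing. Put $t=\log(\Theta_f/|c|)$. If $t<0$, then $r=e^t\lam$ yields a point of $E_y(f)$. If $t\geq0$, then Proposition \ref{prop:member} shows that $\cA(f)$ is solid if and only if $M(t)\geq\psi_f$. Altogether, $\cA(f)$ is solid if and only if $t\geq M^{-1}(\psi_f)$.
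\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
We name the two indices $1,2$ in such a way that $r_1\leq r_2$, and that $\lam_1\geq\lam_2$ if $r_1=r_2$. Put
\[
 q=\frac{r_1}{r_2},\qquad p=\frac{q\lam_2}{\lam_1}.
\]
Then $q\leq1$, and $p>1$ implies $q<1$. For an extremal $\theta$ let $\xi_j=\chi_j/\lam_j$ and $\gamma=\theta_1-\theta_2\in(-\pi,\pi)$. By \eqref{eq:chi} we have $1-i\xi_1=pe^{i\gamma}(1-i\xi_2)$, and therefore
\begin{equation}\label{eq:xi}
 \xi_1\sin\gamma=\cos\gamma-p,\qquad\xi_2\sin\gamma=p^{-1}-\cos\gamma.
\end{equation}
If $\gamma=0$, then $p=1$ and $\xi_1=\xi_2$. In this case Lemma \ref{lem:extremal}(2) applies to the vector with $\eta_1=r_2$, $\eta_2=-r_1$ and all other entries zero. Hence
\begin{equation}\label{eq:gamma0}
 \gamma=0\quad\Longrightarrow\quad p=1\ \text{ and }\ \xi_1=\xi_2\geq0.
\end{equation}
With $\omega=\omega_{\{1,2\}}$ we have $\lam_1\theta_1+\lam_2\theta_2=(\lam_1+\lam_2)\omega+h(\gamma)$, where
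\[
 h(\gamma) \ = \ \lam_1\gamma-(\lam_1+\lam_2)\Arg(1+qe^{i\gamma}).
\]
The function $h$ is odd, and the reflection of $\{1,2\}$ changes $\gamma$ to $-\gamma$. So every extremal polygon has $h(\gamma)\geq0$. Furthermore,
\[
 h'(\gamma)=\frac{\lam_1-\lam_2}{2}+\frac{(\lam_1+\lam_2)(1-q^2)}{2|1+qe^{i\gamma}|^2},\qquad h'(0)=\frac{\lam_1(1-p)}{1+q}.
\]
Thus $h$ is strictly convex on $[0,\pi)$ if $q<1$, and linear if $q=1$. We distinguish three cases, which depend only on $r$ and $\lam$.

\emph{Case 1: $p=q=1$.} Take $a_1=a_2=1$. By \eqref{eq:xi} and \eqref{eq:gamma0} we have $\xi_1+\xi_2\geq0$. Since $\lam_1=\lam_2$, equality means $\chi_1+\chi_2=0$.

\emph{Case 2: $p\leq1$ and $(p,q)\neq(1,1)$.} Here $h>0$ on $(0,\pi)$, so $\gamma\geq0$. Take $a_1=0$ and $a_2=1$. If $\gamma>0$, then $\xi_2>0$ by \eqref{eq:xi}. If $\gamma=0$, the claim follows from \eqref{eq:gamma0}.

\emph{Case 3: $p>1$.} Now $\gamma\neq0$, $h'(0)<0$ and $h(\pi)=\lam_1\pi>0$. So $h$ has exactly one zero $\gamma_0$ in $(0,\pi)$, where it changes sign from negative to positive. Take
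\[
 a_1=p^{-1}-\cos\gamma_0,\qquad a_2=p-\cos\gamma_0.
\]
Then $a_1+a_2>0$, and \eqref{eq:xi} gives
\[
 a_1\xi_1+a_2\xi_2 \ = \ (p-p^{-1})\,\frac{\cos\gamma_0-\cos\gamma}{\sin\gamma}.
\]
The right side has the same sign as $h(\gamma)$, so it is nonnegative. Suppose that it vanishes. Then $h(\gamma)=0$, and the polygon obtained by reflecting $\{1,2\}$ is extremal as well. Let $\nu'$ and $\chi'$ belong to this polygon. By \eqref{eq:xi}, $\chi_1'=-\chi_1$ and $\chi_2'=-\chi_2$. The two polygons share $U=u_1+u_2$ and all $u_k$ with $k\neq1,2$. By \eqref{eq:chi}, $\RE((\nu-\nu')u)=0$ holds when $u$ is one of these numbers, and hence also for their sum $u=1$. If $\nu\neq\nu'$, then all these numbers are real. This gives $\omega=0$ and $\theta_k=0$ for $k\neq1,2$, so $\Phi(r)=h(\gamma)=0$, contrary to Lemma \ref{lem:extremal}(1). Therefore $\nu=\nu'$, and
\[
 \chi_1+\chi_2 \ = \ -\IM(\nu U) \ = \ \chi_1'+\chi_2' \ = \ -(\chi_1+\chi_2).\qedhere
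\]
\end{proof}

\subsection{Consequences and an Example}

\begin{cor}\label{cor:connected}
The set of $(b,c)\in(\C^*)^{n+1}\times\C$ with $E_y(f)\neq\emptyset$ is homeomorphic to $(\C^*)^{n+2}$. In particular, it is path-connected.
\end{cor}

\begin{proof}
By Proposition \ref{prop:dominant} the set contains no point with $c=0$. The positive number $\kappa_\lam(\psi_f)\Theta_f$ is a continuous function of $b$ and $c/|c|$. Subtracting it from $|c|$, with $b$ and $c/|c|$ fixed, gives the homeomorphism.
\end{proof}

The next criterion certifies a value of $\kappa_\lam$ from finitely many solutions of \eqref{eq:S}.

\begin{prop}\label{prop:criterion}
Let $r\in\Omega$ with $0<\Phi(r)<\pi/N$. Then $\kappa_\lam(\Phi(r))=\prod_j(\lam_j/r_j)^{\lam_j}$ if and only if $\lam$ is a nonnegative linear combination of the vectors $\chi(\theta)$ with $\theta$ extremal.
\end{prop}

\begin{proof}
We first note that, if $\ell(r)<0$, the level set of $\ell$ through $r$ contains vectors $r'$ with $|r'|<1$. We put $\wh\Phi(r')=0$ for such vectors. By \eqref{eq:kappaM}, the equation in the statement then holds if and only if $r$ minimizes $\wh\Phi$ on its level set.

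Suppose that it does. By Lemma \ref{lem:extremal}(3), no vector in $\lam^\perp$ has negative inner product with all $\chi(\theta)$. By separation, some convex combination of the $\chi(\theta)$ equals $t\lam$ with $t\in\R$. Pairing with the vector from Corollary \ref{cor:descent} gives $t>0$.

Conversely, let $\lam=\sum_\theta t_\theta\chi(\theta)$ with $t_\theta\geq0$, and suppose that $\wh\Phi(r')<\Phi(r)$ for some $r'$ on the same level set. For $0<\psi\leq\pi/N$, the part of the level set where $\wh\Phi<\psi$ corresponds to $E_y(f)$ for a suitable $f$. So it is convex in logarithmic coordinates. Hence $\wh\Phi\leq\Phi(r)$ on the segment from $\log r$ to $\log r'$, and $v=\log r'-\log r$ satisfies $\ip{\chi(\theta)}{v}\leq0$ for all extremal $\theta$. As $\ip\lam v=0$, equality holds whenever $t_\theta>0$. Varying $r'$, we get this for an open set of $v\in\lam^\perp$. So some $\chi(\theta)$ is a multiple of $\lam$, a contradiction.
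\end{proof}

A sum of monomial squares of the form \eqref{eq:f} has $\psi_f=0$ if $N$ is even, and $\psi_f=\pi/N$ if $N$ is odd. Its threshold is $\Theta_f$ in the first case and strictly smaller in the second.

\begin{example}\label{ex:family}
Let $N\geq4$ and $f=1+z_1^N+z_2^N+cz_1z_2$ with $(-c)^N<0$. Then $m=(N-2,1,1)$ and $\psi_f=\pi/N$. We show that
\[
 \cA(f)\text{ is solid}\quad\Longleftrightarrow\quad|c|^N\sin^2\frac{\pi}{N-1} \ \leq \ 1.
\]
The set $E_y(f)$ is convex and symmetric in $w_1,w_2$. So it suffices to consider $r=(a,d,d)$, where $a^{N-2}d^2=|c|^{-N}$. By Theorem \ref{thm:solid} we have to find the supremum of $a^{N-2}d^2$ subject to $r\in\Omega$ and $\Phi(r)<\pi/N$.

The condition $r\in\Omega$ means that $a<1$ and $2d=D_a(\sigma)$ with $0\leq\sigma<\pi$. On $P(r)$ we have $\ip m\theta=G(\theta_0)$, where $G(s)=(N-2)s-2\beta_a(s)$. On $[0,\pi]$ the function $G$ is convex and greater than $-\pi$, with $G(0)=0$ and $G(\pi)>\pi$. So $\Phi(r)<\pi/N$ means $G(\sigma)<\pi$, and for fixed $a$ the supremum of $d$ corresponds to $G(\sigma)=\pi$.

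Put $\beta=\beta_a(\sigma)$. By the law of sines, $a=\sin\beta/\sin(\sigma+\beta)$ and $2d=\sin\sigma/\sin(\sigma+\beta)$. Move $(\sigma,\beta)$ along the line $(N-2)\sigma-2\beta=\pi$ with velocity $(2,N-2)$. The derivative of $\log(a^{N-2}d^2)$ is
\[
 4\cot\sigma+(N-2)^2\cot\beta-N^2\cot(\sigma+\beta) \ = \ \frac{(2\cot\sigma-(N-2)\cot\beta)^2+N^2}{\cot\sigma+\cot\beta} \ > \ 0.
\]
The constraint $a<1$ reads $\sigma+2\beta<\pi$. So the supremum is approached as $\sigma\to2\pi/(N-1)$, where $a\to1$ and $d\to\sin(\pi/(N-1))$. This proves the claim.

Squaring the variables only rescales the amoeba. So for $c>0$ the amoeba of $1+x_1^{10}+x_2^{10}+cx_1^2x_2^2$ is solid exactly if $c\leq2^{1/5}\approx1.149$. The circuit number is $(3125/27)^{1/5}\approx2.586$.
\end{example}

\section{Bounds for the Threshold}\label{sec:bounds}

In this section we prove the estimates in Theorem \ref{thm:main}. The first one says that, for a given dimension and phase, barycentric circuits have the smallest factor $\kappa_\lam$.

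\subsection{Hypocycloid Bounds}

\begin{thm}\label{thm:hypo}
For $0\leq\psi\leq\pi/N$ we have $\frac{n-1}{n+1}\leq\rho_{1/(n+1)}(\psi)\leq\kappa_\lam(\psi)\leq\rho_\mu(\psi)$. For a barycentric circuit the last two inequalities are equalities, and so is the first at $\psi=\pi/N$.
\end{thm}

The proof needs two lemmas.

\begin{lemma}\label{lem:prop}
For $1-2\mu<\rho\leq1$ we have $\lam/\rho\in\Omega$ and $\Phi_\lam(\lam/\rho)=H_\mu(\rho)$.
\end{lemma}

\begin{proof}
The first claim and the case $\rho=1$ are clear. Let $\rho<1$. By \eqref{eq:S}, the number $|\chi_j|/\lam_j$ of an extremal polygon does not depend on $j$. By \eqref{eq:chi}, the $\theta_j$ therefore take exactly two values. Consider any polygon with this property. Let $s\in(0,\pi)$ be the difference of the two values, and let $t\leq1/2$ and $1-t$ be the sums of the $\lam_j$ over the two classes. Then $|1-t+te^{is}|=\rho$, and \eqref{eq:hypo} gives $\ip\lam\theta=\pm H_t(\rho)$. We have $t\geq\mu$, and $t=\mu$ occurs by Lemma \ref{lem:polygon}(3). Now apply Lemma \ref{lem:H}.
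\end{proof}

\begin{lemma}\label{lem:average}
For all $r\in\Omega$ we have $\Phi_\lam(r)\geq H_{1/(n+1)}(1/|r|)$.
\end{lemma}

\begin{proof}
Fix $j\neq k$. Let $\lam'$ and $r'$ arise from $\lam$ and $r$ by replacing the entries in positions $j,k$ by their mean. Then $r'\in\Omega$. Let $\theta'\in P(r')$ and $U=u_j'+u_k'$. We have $|U|\leq r_j+r_k$ and
\[
 |U| \ \geq \ 1-(|r|-r_j-r_k) \ > \ r_j+r_k-2\min_lr_l \ \geq \ |r_j-r_k|.
\]
So there is $\theta\in P(r)$ with $u_j+u_k=U$ whose other sides are those of $\theta'$. Since $\theta_j'+\theta_k'=2\Arg U$, inequality \eqref{eq:reflect} for $J=\{j,k\}$ gives $\Phi_\lam(r)\geq\ip{\lam'}{\theta'}$. Hence $\Phi_\lam(r)\geq\Phi_{\lam'}(r')$.

We repeat this step, running cyclically through all pairs. The two vectors converge to the constant vectors with sums $1$ and $|r|$, and the latter lies in $\Omega$. The claim follows from Lemmas \ref{lem:cont} and \ref{lem:prop}.
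\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hypo}]
We may assume $\psi>0$. The first inequality holds since $\rho_t\geq1-2t$. If $r\in\Omega$ and $\Phi(r)<\psi$, then \eqref{eq:amgm} and Lemma \ref{lem:average} give $e^{-\ell(r)}\geq1/|r|>\rho_{1/(n+1)}(\psi)$. This proves the second. If $\rho_\mu(\psi)<\rho\leq1$, then $r=\lam/\rho$ is admissible in \eqref{eq:kappa} by Lemma \ref{lem:prop}, so $\kappa_\lam(\psi)\leq\rho$. This proves the third. In the barycentric case $\mu=1/N=1/(n+1)$.
\end{proof}

Lemma \ref{lem:average} also gives a statement about single fibers which is valid for all circuits. For $\psi_f=0$ it is \cite[Theorem 4.2]{IdW}.

\begin{cor}\label{cor:fiber}
Let $\Psi_\bw$ be the maximum and $\Theta_\bw$ the sum of the numbers $|b_j|e^{\ip{\bw}{\alp(j)-y}}$. If $\Psi_\bw\leq|c|\leq\rho_{1/(n+1)}(\psi_f)\,\Theta_\bw$, then $\bw\in\cA(f)$.
\end{cor}

\begin{proof}
Otherwise $\bw\in E_y(f)$ by Proposition \ref{prop:dominant}. For $r=r(\bw)$ we have $|r|=\Theta_\bw/|c|\geq1$, so $r\in\Omega$ and $\Phi(r)<\psi_f$. Lemma \ref{lem:average} gives $|c|/\Theta_\bw>\rho_{1/(n+1)}(\psi_f)$, a contradiction.
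\end{proof}

\subsection{The Distance to the Circuit Number}
We write $X\lesssim Y$ if $X\leq CY$ for an absolute constant $C$.

\begin{thm}\label{thm:size}
For $0\leq\psi\leq\pi/N$ we have $(\mu\psi^2)^{1/3}\lesssim1-\kappa_\lam(\psi)\lesssim(\mu\psi^2)^{1/3}$.
\end{thm}

\begin{proof}
Note that $\mu\leq1/3$ and $\psi\leq\pi\mu$. Let $\rho=\rho_\mu(\psi)\geq1/3$, with parameter $s$ as in \eqref{eq:hypo}. These formulas give $\psi\lesssim s(1-\rho)$ and $\mu s^2\lesssim1-\rho$. Hence $\mu\psi^2\lesssim(1-\rho)^3$, and the first inequality follows from Theorem \ref{thm:hypo}.

For the second inequality, let $r\in\Omega$ with $\Phi(r)<\psi$. By \eqref{eq:amgm} it suffices to show that $|r|-1\lesssim(\mu\psi^2)^{1/3}$. Choose $k$ with $\lam_k=\mu$, and put $a=r_k$, $\sigma=\sigma_k$ and $G(s)=\mu s-(1-\mu)\beta_a(s)$. By \eqref{eq:G}, $|G|\leq\psi$ on $[0,\sigma]$. We claim that
\begin{equation}\label{eq:sigma}
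 \mu\sigma^3 \ \lesssim \ \psi.
\end{equation}
If $a\leq\mu/2$, then concavity gives $\beta_a(s)\leq as/(1-a)$, so $\psi\geq G(\sigma)\geq\mu\sigma/2$. If $\mu/2\leq a\leq1/2$, then $G''(s)\gtrsim\mu\sin s$ by \eqref{eq:beta}, so
\[
 3\psi \ \geq \ G(\sigma)-2G(\sigma/2) \ = \ \int_0^\sigma\min(s,\sigma-s)\,G''(s)\,ds \ \gtrsim \ \mu\sigma^3.
\]
Let finally $a\geq1/2$. The angle $\beta_a(s)$ increases with $a$, and $\beta_{1/2}'(0)=1$. So there is an absolute constant $s_0\in(0,\pi)$ with $\beta_a(s)\geq3s/4$, and hence $G(s)\leq-s/6$, for $0\leq s\leq s_0$. Taking $s=s_0\sigma/\pi$ gives $\sigma\lesssim\psi$. As $\sigma<\pi$, we have \eqref{eq:sigma} in all three cases.

By \eqref{eq:beta} and \eqref{eq:sigma},
\[
 |r|-1 \ = \ \int_0^\sigma\sin\beta_a(s)\,ds \ \leq \ \frac32\int_0^\sigma(\mu s+\psi)\,ds \ \lesssim \ \mu^{1/3}\psi^{2/3}+\mu^{-1/3}\psi^{4/3}.
\]
Since $\psi\leq\pi\mu$, the last term is at most $\pi^{2/3}(\mu\psi^2)^{1/3}$.
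\end{proof}

\section{Single Fibers, Larger Supports and Counterexamples}\label{sec:counter}

\subsection{Monotone Circuits}
Replacing $c$ by $\tau c$ with $\tau\geq1$ preserves $\psi_f$ and replaces $r(\bw)$ by $r(\bw)/\tau$. If $r\in\Omega$, then $r/\tau\in\Omega$ for $1\leq\tau\leq|r|$. By Proposition \ref{prop:member}, monotonicity is therefore a question about $\Phi$ along rays.

\begin{thm}\label{thm:mono}
If $\max_j\lam_j\leq1/2$, then $\Phi(r/\tau)\leq\Phi(r)$ for all $r\in\Omega$ and $1\leq\tau\leq|r|$. In particular, the circuit is monotone.
\end{thm}

\begin{proof}
Since $n\geq2$ and $\Phi_\lam$ is continuous in $\lam$, we may assume that all $\lam_j<1/2$. The union of the sets $P(r/\tau)$ is the compact set
\[
 B \ = \ \Big\{\theta\in(-\pi,\pi)^{n+1} \ : \ \sum_jr_j\sin\theta_j=0,\ \sum_jr_j\cos\theta_j\geq1\Big\}.
\]
Suppose that the maximum of $\ip\lam\theta$ on $B$ exceeds $\Phi(r)$. It is then attained at some $\theta\neq0$ with $\tau=\sum_jr_j\cos\theta_j>1$. This point is a local maximum on the hypersurface $\sum_jr_j\sin\theta_j=0$, which is smooth there. With $s_j=r_j\sin\theta_j$, the conditions of first and second order are
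\[
 r_j\cos\theta_j=\tau\lam_j\ \text{ for all } j,\qquad\sum_js_j\eta_j^2\leq0\ \text{ for all }\eta\in\lam^\perp.
\]
The $s_j$ sum to zero and do not all vanish, so some $s_k$ is positive. Take $\eta_k=1-\lam_k$ and $\eta_j=-\lam_k$ for $j\neq k$. Then $\eta\in\lam^\perp$ and $\sum_js_j\eta_j^2=s_k(1-2\lam_k)>0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:notmono}
A circuit with $\lam=(\frac23,\frac16,\frac16)$ is not monotone. For all $n\geq2$ and $\delta>0$ there is a circuit of dimension $n$ with $\max_j\lam_j<1/2+\delta$ which is not monotone.
\end{thm}

We reduce this to a property of cubic forms. Equip $\lam^\perp$ with the norm $\|\eta\|^2=\sum_j\lam_j\eta_j^2$ and the cubic form $C_\lam(\eta)=\sum_j\lam_j\eta_j^3$. We say that $\lam$ has an \emph{interior maximum} if, for some linear form $L$ on $\lam^\perp$ and some $R>0$,
\[
 \max_{\|\eta\|\leq R}(C_\lam+L) \ > \ \max_{\|\eta\|=R}(C_\lam+L).
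\]
By rescaling $L$, one can prescribe the value of $R$.

\begin{lemma}\label{lem:cubic}
If $\lam$ has an interior maximum, then the circuit is not monotone.
\end{lemma}

\begin{proof}
Write $L(\eta)=6\sum_j\lam_jl_j\eta_j$ with $\sum_j\lam_jl_j=0$, and let $K(R)$ be the maximum of $C_\lam+L$ on the sphere of radius $R$. It is nonnegative, as $C_\lam+L$ is odd. So there are radii $0<R_1<R_2$ with $K(R_1)>K(R_2)$. For small $s>0$ define $r^R\in\Omega$ by
\[
 r_j^R \ = \ \lam_j(1-s^2l_j)(1+s^2R^2/2).
\]
In the coordinates $\theta=s\eta$, the equations of $P(r^R)$ are
\[
 \sum_jr_j^R\,\frac{1-\cos s\eta_j}{s^2}=\frac{R^2}{2},\qquad\sum_j\lam_j(1-s^2l_j)\frac{\sin s\eta_j}{s}=0.
\]
The first one bounds $\eta$ uniformly in $s$. As $s\to0$, the equations converge smoothly to the regular system $\sum_j\lam_j\eta_j^2=R^2$, $\ip\lam\eta=0$. So the solution sets converge to the sphere of radius $R$ in $\lam^\perp$. Expanding the second equation gives $\ip\lam\theta=\frac{s^3}{6}(C_\lam+L)(\eta)+O(s^5)$. Therefore $6s^{-3}\Phi(r^R)\to K(R)$.

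For small $s$ we obtain $\Phi(r^{R_2})<\Phi(r^{R_1})<\pi/N$, and $r^{R_1}=r^{R_2}/\tau$ with $\tau>1$. Put $\psi=\Phi(r^{R_1})$, $c=-1$ and $b_j=r_j^{R_2}e^{i\psi}$. Then $\psi_f=\psi$. By Proposition \ref{prop:member}, the origin lies in $E_y(f_c)$ but not in $E_y(f_{\tau c})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notmono}]
For $\lam=(\frac23,\frac16,\frac16)$ we use the orthonormal coordinates $s,t$ given by
\[
 \eta \ = \ \big(-t/\sqrt2,\ \sqrt2\,t+\sqrt3\,s,\ \sqrt2\,t-\sqrt3\,s\big).
\]
Then $\sqrt2\,C_\lam=t^3+6s^2t$. Let $F=t^3+6s^2t-3t$. On the unit circle, $F-2=-(t+1)(5t^2-5t+2)$. So the maximum on this circle is $2$, and it is attained only at $(s,t)=(0,-1)$. This point is a strict local maximum of $F$ in the plane. Hence $F<2$ on every circle of radius slightly larger than one, and Lemma \ref{lem:cubic} applies.

For the second claim we add one weight at a time. We start with two rational weights, where $1/2<\lam_0<\min(1,1/2+\delta)$. In a suitable orthonormal coordinate, $C_\lam=Kt^3$ with $K>0$. The function $K(t^3-3t)$ on $[-\sqrt2,\sqrt2]$ shows that $\lam$ has an interior maximum.

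Now let $\lam$ have an interior maximum, with linear form $L$ and $R=1$. Put $\lam'=((1-\eps)\lam,\eps)$. The map
\[
 (\zeta,t) \ \longmapsto \ \left(\frac{\zeta-\sqrt\eps\,t\,(1,\ldots,1)}{\sqrt{1-\eps}},\ t\sqrt{\frac{1-\eps}{\eps}}\right)
\]
is an isometry from $\lam^\perp\times\R$ onto $(\lam')^\perp$. On bounded sets we have $C_{\lam'}=C_\lam(\zeta)+K_\eps t^3+O(\sqrt\eps)$, where $K_\eps=(1-\eps)^{3/2}\eps^{-1/2}\to\infty$ as $\eps\to0$. With $L'=L(\zeta)-3K_\eps t$ we get
\[
 C_{\lam'}+L'-2K_\eps \ = \ (C_\lam+L)(\zeta)-K_\eps(t+1)^2(2-t)+O(\sqrt\eps).
\]
Consider the ball and the sphere of radius $\sqrt2$. On each of them, the maximizers satisfy $t\to-1$ as $\eps\to0$. So the two maxima of this expression converge to the maxima of $C_\lam+L$ on the unit ball and on the unit sphere, respectively. Hence $\lam'$ has an interior maximum for small rational $\eps$, and its largest weight is less than $1/2+\delta$.

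Every positive rational $\lam$ with sum one belongs to a circuit: take $\alp(0)=0$, let $\alp(j)$ be $N$ times the $j$-th unit vector, and put $y=(m_1,\ldots,m_n)$. The claim follows by induction and Lemma \ref{lem:cubic}.
\end{proof}

\subsection{Polynomials with One More Term}
In the examples above, the bounded component loses points as $|c|$ grows, but by Theorem \ref{thm:solid} it never vanishes. With one more term it can.

\begin{prop}\label{prop:n+3}
For every $n\geq2$ there is a Laurent polynomial $g$ with $n+2$ terms, none of them constant, such that $E_0(g-1)=\emptyset$, while $E_0(g-\tau)\neq\emptyset$ for all real $\tau\neq1$ close to $1$.
\end{prop}

\begin{proof}
Let $\alp(1),\ldots,\alp(n)$ be the unit vectors, $y'=(-1,\ldots,-1)$ and $\alp(0)=2y'$. The points $0$ and $y'$ lie in the interior of the simplex with vertices $\alp(j)$. Let $\lam$ and $\lam'$ be their barycentric coordinates. For small $\eps>0$ put
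\[
 g \ = \ \sum_{j=0}^n(\lam_j-i\eps\lam_j')\bz^{\alp(j)}+i\eps\bz^{y'}.
\]
Then $g(e^v)=1+\frac12Q(v)+O(|v|^3)$ for $v\in\C^n$ near $0$, where
\[
 Q(v) \ = \ \sum_j\lam_j\ip{\alp(j)}{v}^2-i\eps\Big(\sum_j\lam_j'\ip{\alp(j)}{v}^2-\ip{y'}{v}^2\Big).
\]
On $\R^n$ the form $\RE Q$ is positive definite, and $\IM Q$ is negative definite by strict convexity of the square.

On $[-\pi,\pi]^n$ we have $\RE g(e^{i\phi})=\sum_j\lam_j\cos\ip{\alp(j)}{\phi}+O(\eps|\phi|^3)$. For small $\eps$ this is less than $1$ unless $\phi=0$. For small $\phi\neq0$ we have $\IM g(e^{i\phi})>0$. So for some $\delta>0$ the values $g(e^{i\phi})$ avoid the connected set $\{\tau:0<|\tau-1|<\delta,\ \IM\tau\leq0\}$. On this set the order of the origin with respect to $g-\tau$ is constant. It equals $0$ for real $\tau>1$, since then $\RE(g-\tau)<0$ on the unit torus. Hence $0\in E_0(g-\tau)$ for all real $\tau\neq1$ close to $1$.

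Suppose that $E_0(g-1)\neq\emptyset$. Choose an open ball $B$ whose closure lies in this set. Its center $\bw$ is not $0$, as $0\in\cA(g-1)$. For $\tau>1$ close to $1$, the convex set $E_0(g-\tau)$ contains $0$ and $B$, and hence the open set $W=\bigcup_{0<t<1}tB$. By Hurwitz's theorem, $g(e^v)-1$ has no zeros on $W+i\R^n$. We apply Hurwitz's theorem once more, to $2s^{-2}(g(e^{sv})-1)$ as $s\downarrow0$. It shows that $Q(v)\neq0$ whenever $\RE v\in\R_{>0}B$.

Let $\eta\in\R^n$ be linearly independent of $\bw$. Since $\RE Q$ is positive definite, the polynomial $t\mapsto Q(\eta+t\bw)$ has degree two and no real zero. Let $t$ be one of its zeros. Then $Q$ vanishes at $\pm i(\eta+t\bw)$, and one of these two points has real part $|\IM t|\,\bw\in\R_{>0}B$. This is a contradiction.
\end{proof}

\section{Outlook}\label{sec:outlook}

Three questions remain. First, the function $\kappa_\lam$ is determined by \eqref{eq:kappa}, but we have closed expressions only in special cases, such as barycentric circuits and Example \ref{ex:family}. It would be interesting to find the algebraic equation of the boundary of the region of solid amoebas, or at least its degree in terms of $m_0,\ldots,m_n$.

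Second, Theorem \ref{thm:mainfiber} gives the best possible upper bound on $\max_j\lam_j$ that guarantees monotonicity. It does not classify the monotone circuits with $\max_j\lam_j>1/2$.

Third, the supports in Proposition \ref{prop:n+3} have two interior points and are not thin. We do not know for which of the supports in Theorem \ref{thm:mainreal} there is a single threshold for all complex coefficients.

\begin{thebibliography}{99}

\bibitem{Bohl} P.~Bohl, \emph{Zur Theorie der trinomischen Gleichungen}, Math. Ann. \textbf{65} (1908), 556--566.

\bibitem{CS} V.~Chandrasekaran and P.~Shah, \emph{Relative entropy relaxations for signomial optimization}, SIAM J. Optim. \textbf{26} (2016), 1147--1173.

\bibitem{Danskin} J.M.~Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{dW} T.~de~Wolff, \emph{On the Geometry, Topology and Approximation of Amoebas}, Ph.D. thesis, Goethe University, Frankfurt am Main, 2013.

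\bibitem{FS} M.~Farber and D.~Sch\"utz, \emph{Homology of planar polygon spaces}, Geom. Dedicata \textbf{125} (2007), 75--92.

\bibitem{FFT} E.~Feliu, J.~Ferrer, and M.L.~Telek, \emph{Copositivity, discriminants and nonseparable signed supports}, 2025, {\sf arXiv:2512.07373}.

\bibitem{FPT} M.~Forsberg, M.~Passare, and A.~Tsikh, \emph{Laurent determinants and arrangements of hyperplane amoebas}, Adv. Math. \textbf{151} (2000), 45--70.

\bibitem{FdW} J.~Forsg{\aa}rd and T.~de~Wolff, \emph{The lattice of amoebas}, 2017, {\sf arXiv:1711.02705}.

\bibitem{FdW:SONC} J.~Forsg{\aa}rd and T.~de~Wolff, \emph{The algebraic boundary of the sonc cone}, 2019, {\sf arXiv:1905.04776}.

\bibitem{GKZ} I.M.~Gelfand, M.M.~Kapranov, and A.V.~Zelevinsky, \emph{Discriminants, resultants and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{IdW} S.~Iliman and T.~de~Wolff, \emph{Amoebas, nonnegative polynomials and sums of squares supported on circuits}, Res. Math. Sci. \textbf{3} (2016), {\sf arXiv:1402.0462}.

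\bibitem{KM} M.~Kapovich and J.~Millson, \emph{On the moduli space of polygons in the Euclidean plane}, J. Differential Geom. \textbf{42} (1995).

\bibitem{Nisse} M.~Nisse, \emph{Harnack polynomials and Descartes' rule of signs}, 2026, {\sf arXiv:2612.06475}.

\bibitem{PR} M.~Passare and H.~Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. \textbf{121} (2004), 481--507.

\bibitem{Ru} H.~Rullg{\aa}rd, \emph{Topics in geometry, analysis and inverse problems}, Ph.D. thesis, Stockholm University, 2003.

\bibitem{TdW} T.~Theobald and T.~de~Wolff, \emph{Amoebas of genus at most one}, Adv. Math. \textbf{239} (2013), 190--213.

\bibitem{TdW:Tri} T.~Theobald and T.~de~Wolff, \emph{Norms of roots of trinomials}, Math. Ann. \textbf{366} (2016), 219--247.

\end{thebibliography}

\end{document}
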